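\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Canonical cancellativization of weighted dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-degenerate dimer model on a closed oriented surface of positive genus contains a canonical cancellative dimer model. Arbitrary positive edge weights can be transferred to it without changing the characteristic polynomial of any finite cover.
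\end{abstract}

\section{Introduction}

A \emph{dimer model} $G$ on a closed connected oriented surface $\Sigma$ of genus $g\ge1$ is a bicolored graph which cuts $\Sigma$ into polygons. It is \emph{non-degenerate} if every edge lies in a perfect matching. Given positive edge weights $\nu$, the weighted count of perfect matchings by homology class is a Laurent polynomial $Z(G,\nu)$ in $2g$ variables, called the \emph{characteristic polynomial}. Its Newton polytope is the \emph{characteristic polytope}.

A dimer model also determines a quiver with relations, and is called \emph{cancellative} if its path algebra has the cancellation property. This implies that the algebra is Calabi--Yau of dimension three \cite{Da}, and is equivalent to a consistency condition on zigzag paths \cite{Bo,BS}.

Beil, Ishii and Ueda \cite{BIU} proved that a dimer model on the torus whose characteristic polygon has an interior point contains a cancellative dimer model with the same polygon. Their construction treats the sides of the polygon one at a time and involves many choices. Beil \cite{Be} later obtained an algebraic counterpart, also on the torus.

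Weighted statements are known in two settings. On the disc, Postnikov \cite{Po} reduces a weighted graph by local moves. These moves do not suffice to reach a consistent graph even on the torus \cite{GG}. On the torus, spectral curves are Harnack \cite{KOS}, and Harnack curves are realized by consistent dimer models if they are smooth \cite[Theorem 49]{BCT} or if the polygon is a standard triangle \cite{KO}. Together with \cite[Theorem 2.5]{GK}, this essentially gives Theorem \ref{th:main} below in those cases. In higher genus, the closest analogue we know is Schrijver's theory of kernels \cite{Sc}, which concerns crossing numbers of curves with an uncolored graph.

We first give a cancellativization which works in every genus and involves no choice. For each vertex $v$ of the quiver on the universal cover, the arrows lying on no shortest path from $v$ form a perfect matching $D_v$. We call an edge \emph{persistent} if a lift of it belongs to $D_v$ for infinitely many $v$.

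\begin{theorem}\label{th:canonical}
The persistent edges of a non-degenerate dimer model $G$ on $\Sigma$ form the disjoint union of some isolated edges and a non-degenerate cancellative dimer model $G'$. The dimer models $G$ and $G'$ have the same characteristic polytope on every finite cover of $\Sigma$, and this property is lost if any edge is removed from $G'$.
\end{theorem}

By its definition, $G'$ is compatible with finite covers and is invariant under all symmetries of $G$ preserving the orientation and the colors. Our main result is that one can keep the whole characteristic polynomial, and not only its Newton polytope:

\begin{theorem}\label{th:main}
Let $G$ and $G'$ be as in Theorem \ref{th:canonical}. For every positive weight $\nu$ on $G$, there is a positive weight $\nu'$ on $G'$ such that $(G,\nu)$ and $(G',\nu')$ have the same characteristic polynomial on $\Sigma$ and on every finite cover of $\Sigma$.
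\end{theorem}

For dimer models which may be degenerate, this yields a necessary and sufficient condition:

\begin{corollary}\label{cr:iff}
The following are equivalent for a dimer model $G$ with a perfect matching:
\begin{enumerate}[(i)]
\item The characteristic polytope of $G$ has an interior point and, if $g\ge2$, so does that of every double cover.
\item $G$ contains a non-degenerate cancellative dimer model $G'$ for which the conclusion of Theorem \ref{th:main} holds.
\end{enumerate}
\end{corollary}

For $g=1$, condition (i) is the hypothesis of \cite{BIU}. For $g\ge2$, Example \ref{ex:neck} shows that the condition on double covers cannot be dropped.

A perfect matching is \emph{source-free} if every vertex on the universal cover can be reached from infinitely many vertices by paths avoiding it. This notion describes $G'$ on the torus in finite terms:

\begin{corollary}\label{cr:torus}
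For a non-degenerate dimer model on the torus, each corner of the characteristic polygon comes from exactly one source-free perfect matching. The union of these matchings is the set of persistent edges.
\end{corollary}

The proof of Theorem \ref{th:main} also gives a criterion for cancellativity:

\begin{corollary}\label{cr:criterion}
A non-degenerate dimer model is cancellative if and only if all its edges are persistent.
\end{corollary}

The plan of the paper is the following. Section \ref{sc:dimer} collects definitions and basic facts. In Section \ref{sc:persistent}, we show that the zigzag paths of $G'$ are limits of the symmetric differences $D_v\sd D_{v'}$ for adjacent vertices, and deduce that $G'$ is cancellative. In Section \ref{sc:periodic}, we approximate limits of the $D_v$ by perfect matchings on finite covers and finish the proof of Theorem \ref{th:canonical}. In Section \ref{sc:weights}, we construct a flow on the weights which fixes all characteristic polynomials and increases the weights of source-free matchings. Theorem \ref{th:main} then follows by compactness, so we obtain no formula for $\nu'$.

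Several ideas are borrowed. The matchings $D_v$ appear in \cite{MR}, and our use of planarity is close to that in multiple-source shortest path algorithms \cite{Kl}. Zigzag paths are extracted from symmetric differences in \cite{Gu,IU,BIU}. Proposition \ref{pr:consistent} adapts an argument on $R$-charges from \cite{Bo}. Our flow is a local version of the Hamiltonian flows of Goncharov and Kenyon, and the switching argument in Proposition \ref{pr:flow} follows their proof of commutativity \cite{GK}.

\section{Dimer models, quivers and coverings}\label{sc:dimer}

A \emph{bicolored graph} is a finite graph embedded in $\Sigma$ in which each edge joins a black node to a white node. It is a \emph{dimer model} if no node is univalent and every face is an open disc. The dual graph is then a quiver $Q$, each arrow $a\colon s(a)\to t(a)$ having a white node on its right. We identify arrows with edges. The arrows around a node form its \emph{small cycle}, which bounds its \emph{polygon}. The relations identify the two paths $p_\pm(a)$ that complete an arrow $a$ to a small cycle. Cancellativity means that a common first or last arrow can be cancelled from equivalent paths. A \emph{walk}, unlike a path, may traverse arrows backward.

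Let $\Pi=\pi_1(\Sigma)$ act on the universal cover, which is a plane. Lifts to this plane carry a tilde. For a subgroup $\Lambda\subset\Pi$, we write $\Sigma_\Lambda$, $G_\Lambda$ and $Q_\Lambda$ for the quotients by $\Lambda$. \emph{Finite covers} are those with $[\Pi:\Lambda]<\infty$.

A \emph{zigzag path} is a bi-infinite sequence of consecutive edges turning maximally right at white nodes and maximally left at black nodes. It is determined by any one of its directed edges. A dimer model is \emph{consistent} if, on the universal cover, no zigzag path is closed or passes through an edge twice, and no two distinct zigzag paths pass through two edges in the same order.

\begin{theorem}[{\cite[Theorem 1]{BS}; see also \cite{Bo}}]\label{th:BS}
A dimer model on $\Sigma$ is cancellative if and only if it is consistent. In this case, for any two vertices of $\Qt$, there is a path $p$ from the first to the second such that every path with the same endpoints is equivalent to $p$ followed by small cycles.
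\end{theorem}

A \emph{perfect matching} is a set of edges covering each node once, which we identify with its indicator function. Orient the edges from black to white and fix a reference matching $D_0$. The \emph{height change} of $D$ is $h(D)=[D-D_0]\in H_1(\Sigma;\bZ)$. For a non-negative function $\nu$ on the edges, put
$$
\nu(D)=\prod_{e\in D}\nu(e),\qquad Z(G,\nu)=\sum_D\nu(D)\,\xi^{h(D)}\in\bR[H_1(\Sigma;\bZ)].
$$
On a finite cover we use the lifts of $\nu$ and $D_0$. When comparing $G$ with $G'$, we take a reference matching consisting of persistent edges, which exists by Proposition \ref{pr:H}, and restrict it to $G'$.

We use the theorems of Hall, K\H{o}nig--Birkhoff and Egerv\'ary \cite{LP}. The second says that a non-negative function on the edges with sum $1$ at each node is a convex combination of perfect matchings. Pushing matchings forward, we obtain:
\begin{equation}\label{eq:konig}
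\parbox{0.82\linewidth}{Each edge of a perfect matching of $G_\Lambda$, for $[\Pi:\Lambda]<\infty$, lies over an edge of some perfect matching of $G$.}
\end{equation}

For a function $D$ on the edges and a walk $p$, let $D(p)$ be the sum of $D$ along $p$, with backward arrows counted negatively. A path $p$ is \emph{allowed} by a perfect matching $D$ if $D(p)=0$. Its target is then \emph{$D$-reachable} from its source.

Every closed walk on $\Qt$ is an integral combination of small cycles, so all perfect matchings of $\Gt$ take the same value on it. Call a path $p$ on $\Qt$ \emph{minimal} if it minimizes $D(p)$ among the paths with its endpoints. This does not depend on the perfect matching $D$. Allowed paths are minimal, and minimal paths with the same endpoints are allowed by the same perfect matchings. If $G$ is non-degenerate, then $D(p)>0$ for every closed path $p$ of positive length on $\Qt$, so minimal paths are embedded.

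An embedded circle or line in $\Gt$ is \emph{$D$-alternating} if every other edge of it lies in $D$. Its arrows cross it alternately in the two directions. An alternating circle is \emph{blocking} for $D$ if the inward arrows are those in $D$. Allowed paths cannot enter a blocking circle, and cannot leave a non-blocking one. In particular, source-free matchings have no blocking circle.

Let $D$ be a perfect matching on any cover, and let $C$ be a non-empty set of vertices. Let $d_C(x)$ be the minimum of $D(p)$ over the paths $p$ from $C$ to $x$, and put
\begin{equation}\label{eq:raise}
D^C(a)=d_C(s(a))+D(a)-d_C(t(a)).
\end{equation}
These are non-negative integers with sum $1$ at each node, so $D^C$ is a perfect matching. It agrees with $D$ on closed walks, and hence has the same height change on a finite cover. Every vertex is $D^C$-reachable from $C$. If $a\in D$ and $t(a)$ is $D$-reachable from $C$, then $a\in D^C$. Finally, suppose that $G$ is non-degenerate and that $C$ is a union of allowed closed paths of positive length. These lift to embedded lines, so $D^C$ is source-free.

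\begin{lemma}\label{lm:interior}
The characteristic polytope of a non-degenerate dimer model has an interior point. If $h(D)$ is on its boundary, then $D$ allows a closed path of positive length on $Q$.
\end{lemma}

\begin{proof}
A strictly positive function with sum $1$ at each node can be perturbed by any small real $1$-cycle, so its class is an interior point. The average of all perfect matchings is such a function. If $D$ allows no closed path, take a function $\lambda$ on the vertices which increases strictly along allowed arrows. For small $\epsilon>0$, the function $D(a)+\epsilon(\lambda(t(a))-\lambda(s(a)))$ is strictly positive and has class $h(D)$.
\end{proof}

\begin{lemma}\label{lm:filling}
A bicolored graph $K$ satisfying condition (i) of Corollary \ref{cr:iff} has a connected component all of whose faces are discs.
\end{lemma}

\begin{proof}
A non-separating simple closed curve disjoint from $K$ would confine the polytope to a hyperplane. An essential separating curve lifts to a non-separating one in any double cover which is non-trivial on both of its sides. Hence every simple closed curve disjoint from $K$ bounds a disc.

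The discs bounded by the boundary circles of a regular neighborhood of $K$ are nested or disjoint. The complement of the maximal ones is connected, has genus $g$, and has none of these circles in its interior. It cannot be disjoint from $K$, so it is the neighborhood of a component.
\end{proof}

\begin{remark}\label{rm:small}
The other components lie in discs. They contribute a factor $c^{[\Pi:\Lambda]}$ to $Z(K_\Lambda,\nu)$ for a constant $c$. If $c>0$, we can therefore discard them after multiplying the remaining weights by a positive constant.
\end{remark}

\section{Persistent edges and cancellativity}\label{sc:persistent}

From now on $G$ is a non-degenerate dimer model, unless stated otherwise. For a vertex $v$ of $\Qt$, put $D_v=\widetilde D_0^{\{v\}}$ as in \eqref{eq:raise}. The paths from $v$ allowed by $D_v$ are exactly the minimal ones, and $D_v$ does not depend on $D_0$. For an edge $a$ of $\Gt$, put
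$$
V(a)=\{v\mid a\in D_v\}.
$$
As $a$ runs over the edges at a node, these sets partition the vertices of $\Qt$. The edge $a$ is persistent if $V(a)$ is infinite. Persistent edges form the lift $\Ht$ of a spanning subgraph $H\subset G$. Since there are finitely many orbits of edges, all edges of $D_v$ beyond a fixed distance from $v$ are persistent.

\begin{lemma}\label{lm:V}
Let $D$ be a perfect matching of $\Gt$ containing $a$. If $t(a)$ is $D$-reachable from $u$, then $u\in V(a)$. Consequently:
\begin{enumerate}[(i)]
\item Source-free matchings are contained in $\Ht$.
\item Minimal paths from $V(a)$ to $t(a)$ stay in $V(a)$, so $V(a)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
All minimal paths from $u$ to $t(a)$ are allowed by $D$, so none of them ends with $a$. This means that $a\in D_u$. Statement (i) follows at once, and (ii) follows by taking $D=D_v$ for $v\in V(a)$.
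\end{proof}

\begin{proposition}\label{pr:H}
On every finite cover, each corner of the characteristic polytope of $G$ comes from a source-free matching, and $H$ has the same polytope as $G$. The graph $H$ is the disjoint union of a dimer model $G'$ and isolated edges.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lm:interior}, the construction \eqref{eq:raise} and Lemma \ref{lm:V}(i). By Lemma \ref{lm:filling}, some component $G'$ of $H$ has only discs as faces. If $e$ is the only persistent edge at a node of $\Gt$, then $V(e)$ is cofinite, so $e$ is also the only one at its other end. Hence $G'$ has no univalent node.

Any other component lifts to a finite graph $K$. For $v$ far from $K$, the matching $D_v$ restricts to a perfect matching of $K$, and every edge of $K$ occurs in this way. If $K$ had more than one edge, then two such matchings $D_v$ and $D_{v'}$ would differ along a circle with $v$ and $v'$ outside. This circle would be blocking for one of them, say $D_v$, although every vertex is $D_v$-reachable from $v$.
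\end{proof}

For an arrow $a_0\colon v\to v'$ of $\Qt$, put $P(a_0)=D_v\sd D_{v'}$. Some perfect matching contains $a_0$ and some other avoids it, so $a_0\in D_{v'}\setminus D_v$.

\begin{lemma}\label{lm:P}
The set $P(a_0)$ is a single circle or line, separating $v$ from $v'$. Minimal paths from $v$ to vertices on its side do not cross $P(a_0)$, and likewise for $v'$.
\end{lemma}

\begin{proof}
Put $\phi(x)=(D_{v'}-D_v)(p)$, where $p$ is any walk from $v$ to $x$. Then $\phi(v)=0$ and $\phi(v')=1$. The function $\phi$ is non-decreasing along minimal paths from $v$, and non-increasing along minimal paths from $v'$. Hence it takes only the values $0$ and $1$, and it is constant on minimal paths from $v$ to $\phi^{-1}(0)$ and from $v'$ to $\phi^{-1}(1)$. It changes exactly across $P(a_0)$. So $P(a_0)$ is a disjoint union of circles and lines whose complement has two components, and is therefore connected.
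\end{proof}

If $P(a_0)$ is a line, each of its two halves $a_0,a_1,a_2,\dots$, oriented away from $a_0$, is called a \emph{ray}. We have $a_j\in D_{v'}$ for even $j$ and $a_j\in D_v$ for odd $j$.

\begin{lemma}\label{lm:ray}
Every ray coincides with a zigzag path of $\Ht$ from some point on.
\end{lemma}

\begin{proof}
All but finitely many edges of the ray are persistent. It suffices to show that no persistent edge is attached to it on the right at a white node or on the left at a black node.

Let the ray enter a node $n$ by $e$ and leave by $e'$. One end of $a_0$ lies in $V(e)$ and is on the same side of $P(a_0)$ as $t(e)$. The other lies in $V(e')$ and is on the same side as $t(e')$. Join them to $t(e)$ and $t(e')$ respectively by minimal paths, and join the heads of $e$ and $e'$ to $n$ inside the polygon of $n$. Together with $a_0$, this gives a Jordan curve $J$. By Lemmas \ref{lm:V} and \ref{lm:P}, its vertices lie in $V(e)\cup V(e')$, and it meets $P(a_0)$ only at $a_0$ and $n$. The part of the ray beyond $n$ is unbounded, so $e'$ leaves $n$ toward the outside of $J$.

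Suppose that $n$ is white. Going clockwise around $n$, one meets $e'$, the head of $e'$, the edges on the right of the ray, $e$, and the head of $e$, in this order. So for an edge $f$ on the right, $t(f)$ is not outside $J$. The connected set $V(f)$ contains $t(f)$ and avoids $J$. It therefore lies inside $J$ and is finite. The case of a black node is the mirror image.
\end{proof}

\begin{lemma}\label{lm:tail}
Every zigzag path $z$ of $\Gt'$ coincides with a ray from some point on.
\end{lemma}

\begin{proof}
Since $G'$ is connected and is not a circle, $z$ passes through a node $n$ of valence at least three in $\Gt'$, by edges $e$ and $e'$ say. Choose infinite embedded walks $\alpha\subset V(e)$ from $t(e)$ and $\alpha'\subset V(e')$ from $t(e')$. Joining them through $n$ gives a line which divides the plane in two.

The edges $e$ and $e'$ are consecutive among the persistent edges at $n$. So the heads of the other persistent edges $f$ at $n$, and hence the connected sets $V(f)$, all lie on one side of this line. In the closed half-plane on the other side, all but finitely many vertices belong to $V(e)\cup V(e')$. This half-plane contains walks from $\alpha$ to $\alpha'$ arbitrarily far from $n$. Hence there are arrows $a_0$ arbitrarily far from $n$ with one end in $V(e)$ and the other in $V(e')$. For these, $P(a_0)$ contains $e$ and $e'$.

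There are only finitely many sets $P(a_0)$ up to $\Pi$. Thus, if $a_0$ is far enough from $n$, then $P(a_0)$ is a line, and $n$ lies in the part of a ray which is zigzag by Lemma \ref{lm:ray}. As $n$ has valence at least three, $z$ is the only zigzag path passing through $n$ by the pair $\{e,e'\}$.
\end{proof}

Since $G'$ is finite, some $\gamma\in\Pi$ shifts $z$ forward along itself. Rays are embedded, so $\gamma\ne1$ and $z$ is an embedded line. If the ray of Lemma \ref{lm:tail} starts at $a_0\colon v\to v'$, take the edgewise limits
\begin{equation}\label{eq:limits}
M_z=\lim_{k\to\infty}D_{\gamma^{-k}v},\qquad M'_z=\lim_{k\to\infty}D_{\gamma^{-k}v'}
\end{equation}
along a common subsequence. (Lemma \ref{lm:limit} will show that the full sequences converge.) These are perfect matchings of $\Ht$, and $z$ is a component of $M_z\sd M'_z$.

\begin{proposition}\label{pr:consistent}
The dimer model $G'$ is consistent, and hence cancellative.
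\end{proposition}

\begin{proof}
We work in the quiver of $\Gt'$. Given a zigzag path $z$, the arrows around its white nodes which are not on $z$ form a path running forward along its left side. This path visits the left end of each arrow of $z$. The black nodes give a similar path on the right. We call these paths the \emph{flanks} of $z$. They are allowed by $M_z$ and $M'_z$, so they are minimal.

We have seen that zigzag paths are embedded lines. Suppose that distinct zigzag paths $z$ and $y$ both pass through an edge $a$ and later through an edge $b$. They traverse each of these edges in opposite directions. So between $a$ and $b$, the left flank of either one has the same endpoints as the right flank of the other. Hence these parts of the flanks of $z$ are allowed by $M_y$ and $M'_y$.

It follows that at each node of $z$ between $a$ and $b$, both $M_y$ and $M'_y$ use an edge of $z$. If such a node lies on $y$, then $y$ and $z$ therefore have the same two edges there. By induction starting from $a$, the segment of $z$ from $a$ to $b$ is contained in $y$, which traverses it backward. So $y$ meets $b$ before $a$, a contradiction.
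\end{proof}

\section{Periodic matchings and characteristic polytopes}\label{sc:periodic}

A perfect matching of $\Gt$ is \emph{periodic} if it is lifted from a finite cover. For $\gamma\ne1$, the surface $\Sigma_{\langle\gamma\rangle}$ is an annulus. A \emph{$\gamma$-cycle} is an embedded closed path on $Q_{\langle\gamma\rangle}$ of winding number $1$, or the lift of such a path to $\Qt$.

\begin{lemma}\label{lm:limit}
For any vertex $v$ and any $\gamma\ne1$, the matchings $D_{\gamma^{-k}v}$ converge to a $\gamma$-invariant perfect matching $M$ as $k\to\infty$. Every vertex is $M$-reachable from an allowed $\gamma$-cycle. In particular, $M$ is source-free.
\end{lemma}

\begin{proof}
Call $D_0(p)$ the cost of a path $p$, and let $d(u,x)$ be the minimal cost of a path from $u$ to $x$ on $\Qt$. Put
$$
\mu=\min_u d(u,\gamma u),\qquad \beta_k(x)=d(\gamma^{-k}v,x)-k\mu .
$$
Fix $x$. If $u$ attains $\mu$, then $\beta_k(x)\le d(v,u)+d(u,x)$, so $\beta_k(x)$ is bounded above.

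Project a minimal path $p_k$ from $\gamma^{-k}v$ to $x$ to the annulus, and decompose it into an embedded path and embedded closed paths. The latter have winding number $0$ or $\pm1$. Embedded paths with given endpoints fall into finitely many homotopy classes. Indeed, they make a bounded number of excursions from a fixed one, and each excursion closes up along it to an embedded circle. Hence the decomposition contains at least $k-O(1)$ $\gamma$-cycles, each of cost at least $\mu$.

So $\beta_k(x)$ is also bounded below, and for large $k$ one of these cycles, say $c$, has cost exactly $\mu$. Inserting another copy of $c$ gives $\beta_{k+1}(x)\le\beta_k(x)$. Therefore the integer $\beta_k(x)$ is eventually equal to a constant $\beta(x)$, and $D_{\gamma^{-k}v}$ converges to
$$
M(a)=\beta(s(a))+D_0(a)-\beta(t(a)).
$$
Since $\beta(\gamma x)=\beta(x)+\mu$, the matching $M$ is $\gamma$-invariant and allows $c$.

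Take $k$ large, and let $u$ be a vertex of $p_k$ over $c$. Inserting copies of $c$ shows that $\beta(u)\le\beta_k(u)$. Thus $\beta(x)=\beta_k(u)+d(u,x)\ge\beta(u)+d(u,x)$, so $M$ allows the part of $p_k$ from $u$ to $x$.
\end{proof}

To pass from the annulus to a finite cover, we use the following theorem.

\begin{theorem}[Paris \cite{Pa}]\label{th:paris}
Non-conjugate elements of the fundamental group of a closed oriented surface remain non-conjugate in some quotient which is a finite $2$-group. In particular, every non-trivial element survives in such a quotient.
\end{theorem}

\begin{lemma}\label{lm:separable}
Let $\gamma\in\Pi$ be non-zero in homology. If $\delta\in\Pi$ is not equal (resp.\ not conjugate) to any power of $\gamma$, then the same holds in some finite quotient of $\Pi$.
\end{lemma}

\begin{proof}
Take a homomorphism $\chi\colon\Pi\to\bZ$ with $k=\chi(\gamma)>0$. If $k\nmid\chi(\delta)$, use $\chi$ modulo $k$. If $\chi(\delta)=jk$, take a finite quotient $\overline\Pi$ in which $\delta$ is not equal (resp.\ not conjugate) to $\gamma^j$. Let $m$ be the order of $\gamma$ in $\overline\Pi$. Then the image of $\Pi$ in $\overline\Pi\times\bZ/km$ has the required property.
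\end{proof}

\begin{proposition}\label{pr:closing}
Let $M$ be as in Lemma \ref{lm:limit}, and let $F\subset M$ be finite. Then there are a subgroup $\Lambda\ni\gamma$ of finite index, with $\gamma$ non-zero in $H_1(\Sigma_\Lambda;\bZ)$, and a $\Lambda$-invariant source-free perfect matching containing $F$.
\end{proposition}

\begin{proof}
Take a finite quotient in which $\gamma$ survives, and replace $\Pi$ by the preimage of the cyclic group generated by the image of $\gamma$. We may thus assume that $\gamma$ is non-zero in $H_1(\Sigma;\bZ)$.

Choose a finite set $X$ of edges, disjoint from $M$, which contains the following for each $a\in F$: all other edges sharing a node with $a$, one period of an allowed $\gamma$-cycle, and an allowed path from this cycle to $t(a)$. It suffices to find $\Lambda\ni\gamma$ and a perfect matching $D$ of $G_\Lambda$ avoiding the image $\overline X$ of $X$. Indeed, if $C$ is the image of the chosen cycles, then the lift of $D^C$ is source-free and contains $F$.

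Let $R$ be the average of the perfect matchings of $G$, let $\rho>0$ be its minimum, and put $l=|X|(1+1/\rho)$. Applying Lemma \ref{lm:separable} to finitely many elements, we find $\Lambda\ni\gamma$ of finite index with two properties:
\begin{enumerate}[(a)]
\item The image in $\Sigma$ of any closed walk on $Q_\Lambda$ of length at most $l$ is freely homotopic to a power of $\gamma$.
\item If $\delta\in\Lambda$ and some walk of length at most $l+1$ contains arrows of both $X$ and $\delta X$, then $\delta\in\langle\gamma\rangle$.
\end{enumerate}

Suppose that $G_\Lambda\setminus\overline X$ has no perfect matching. By Hall's theorem, some set $Y$ of black nodes has a set $Y'$ of neighbors in this graph with $|Y'|<|Y|$. Let $c$ be the sum of the small cycles of $Y'$ minus the sum of those of $Y$. This is a null-homologous cycle with coefficients $0,\pm1$, its negative arrows lie in $\overline X$, and
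$$
R(c)=|Y'|-|Y|<0.
$$
So $c$ has at most $|X|/\rho$ positive arrows. It therefore splits into closed walks $c_j$ of length at most $l$ whose backward arrows lie in $\overline X$.

We claim that the image of $c_j$ in $\Sigma$ lifts to a walk $\tilde c_j$ from some vertex $x_j$ to $\gamma^{k_j}x_j$ whose backward arrows lie in $\langle\gamma\rangle X$. If $c_j$ has no backward arrow, this is (a). Otherwise, start $c_j$ with a backward arrow, lift this arrow to $X$, and apply (b).

Since $M$ is $\gamma$-invariant and avoids $X$, we have $M(\tilde c_j)\ge0$. The function $R-M$ is $\gamma$-invariant and vanishes on closed walks of $\Qt$, so $(R-M)(\tilde c_j)=k_j\kappa$ for a constant $\kappa$. We have $\sum_jk_j=0$, because $c$ is null-homologous and $\gamma$ is not. Hence $R(c)=\sum_jM(\tilde c_j)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:canonical}]
By Propositions \ref{pr:H} and \ref{pr:consistent}, it remains to prove that $G'$ is non-degenerate and that none of its edges can be removed.

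Let $e$ be an edge of $G'$, and let $z$ be a zigzag path through a lift of $e$. Apply Proposition \ref{pr:closing} to one period of $M_z\cap z$ and to one period of $M'_z\cap z$, and let $\Lambda$ be the intersection of the two subgroups. We obtain $\Lambda$-invariant source-free matchings $S$ and $S'$ with $z\subset S\sd S'$. They lie in $\Ht$, and one of them contains a lift of $e$. By \eqref{eq:konig}, $e$ lies in a perfect matching of $G'$.

The image $\bar z$ of $z$ in $\Sigma_\Lambda$ is a component of the symmetric difference of two perfect matchings, so it is an embedded circle. Its homology class is non-zero. Let $c$ and $c'$ be its flanks in the quiver of $G'_\Lambda$. For a perfect matching $D$ of $G'_\Lambda$, the number $D(c)+D(c')\ge0$ is an affine function of $h(D)$, and vanishes exactly when $\bar z$ is $D$-alternating. It therefore defines a non-empty face of the polytope.

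Replacing such a $D$ by $D\sd\bar z$ changes $h(D)$ by $\pm[\bar z]$, where the sign is determined by which half of the edges of $\bar z$ lies in $D$. Take a linear function which is non-zero on $[\bar z]$, and two corners of the face at which it is maximal and minimal. All matchings at the first corner contain one half of $\bar z$, and all matchings at the second contain the other half. So one of these corners is lost when $e$ is removed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:torus}]
Each corner comes from a source-free matching by Proposition \ref{pr:H}, and every source-free matching lies in $H$. In a consistent dimer model on the torus, each corner comes from a unique perfect matching, and each zigzag path lies in the symmetric difference of two such matchings \cite{Gu,IU}. Apply this to $G'$.
\end{proof}

\section{Characteristic polynomial and cancellativity}\label{sc:weights}

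A \emph{lens} is a Jordan curve formed by two paths on $\Qt$ of positive length with a common source and a common target. The edges crossing one of these two \emph{sides} have their white ends inside, and those crossing the other side have their black ends inside.

\begin{lemma}\label{lm:lens}
If $G\ne G'$, then there are a lens $L$, a perfect matching $D_1$ of $\Gt$ allowing both sides of $L$, a non-blocking $D_1$-alternating circle $\ell$ inside $L$, and a periodic source-free matching $S_0$ containing $D_1\cap\ell$.
\end{lemma}

\begin{proof}
Since $G$ is connected, some edge $f\notin\Gt'$ is attached to a node $n$ of $\Gt'$. We assume that $n$ is white, the other case being the mirror image. Let $z$ be the zigzag path of $\Gt'$ through $n$ which has $f$ on its right. Name the matchings \eqref{eq:limits} $M$ and $M'$, so that the arrows crossing $z$ from left to right lie in $M$.

Passing to the limit in the proof of Lemma \ref{lm:P}, we find a $\{0,1\}$-valued function $\phi$ with $(M'-M)(a)=\phi(t(a))-\phi(s(a))$. It vanishes immediately to the right of $z$, in particular at $t(f)$. By Lemma \ref{lm:limit}, $M$ allows a $\gamma$-cycle $c$ and a path from $c$ to $t(f)$. Since $\phi$ is non-decreasing along these, neither of them crosses $M\sd M'$.

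Hence $z$ and $c$ bound a compact annulus $A\subset\Sigma_{\langle\gamma\rangle}$, lying on the right of $z$ and on the left of $c$. No component of $M\sd M'$ other than $z$ meets $A$. Indeed, a contractible one would be blocking for $M$ or $M'$, and a non-contractible one would separate $c$ from $t(f)$.

Let $D$ be the lift of a perfect matching of $G$ with $f\in D$. Follow $D\sd M$ in $\Sigma_{\langle\gamma\rangle}$, leaving $n$ by $f$. The edges of $D$ are traversed from white to black. The edges crossing $c$ are not in $M$ and have their white ends outside $A$, so we cannot leave $A$ through $c$. As $A$ is compact, we return to $z$. The first return is by an edge of $D$ at a black node, because $z$ is $M$-alternating.

Lift this excursion to the plane. Every other edge of it lies in $M\cap M'$. The segment of $z$ between its ends has odd length, so the first and last edges of the segment lie both in $M$ or both in $M'$. The excursion and the segment therefore form a circle $\ell$ which is alternating for $M$ or $M'$. It is non-blocking, since these matchings are source-free. Proposition \ref{pr:closing} provides $S_0$.

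Now replace the ray $a_0,a_1,\dots$ used in \eqref{eq:limits} by its translate under $\gamma^{-k}$ for large $k$, still writing $a_0\colon v\to v'$. Then $n$ lies on the ray beyond $a_1$, and for some $u\in\{v,v'\}$ the matching $D_1=D_u$ agrees with $S_0$ on $\ell$. Put $i=0$ if $u=v$ and $i=1$ if $u=v'$. Choose $j\equiv i\pmod 2$ so large that $a_j$ is beyond $n$ and $t(a_j)$ is outside $\ell$. Consider two paths from $u$ to $t(a_j)$:
\begin{itemize}
\item a minimal path to $s(a_j)$, followed by $a_j$;
\item the part of the small cycle around the first node of the ray leading from $u$ to the other end of $a_0$, followed by a minimal path to $t(a_j)$.
\end{itemize}
By Lemma \ref{lm:P}, both are allowed by $D_1$, and they cross $P(a_0)$ only at $a_j$ and $a_i$ respectively. They end outside the non-blocking circle $\ell$, so they avoid it. Start both paths at the last vertex of the second path before $a_i$ which lies on the first. This gives a lens enclosing the part of the ray between $a_i$ and $a_j$, and hence enclosing $\ell$.
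\end{proof}

Let $\mathcal N$ be the set of perfect matchings of the graph spanned by the nodes inside a lens $L$. For $N\in\mathcal N$ and a perfect matching $D$ of $\Gt$, every circle in $D\sd N$ lies inside $L$ and is blocking for exactly one of $D$ and $N$. Put
$$
\omega_N(D)=\#\{\text{circles blocking for }N\}-\#\{\text{circles blocking for }D\}.
$$

\begin{lemma}\label{lm:linear}
There is a finitely supported function $\omega_N$ on the edges of $\Gt$ such that $\omega_N(D)=\sum_{e\in D}\omega_N(e)$ for every perfect matching $D$ of $\Gt$.
\end{lemma}

\begin{proof}
The closed disc bounded by $L$ is a cell complex made of vertices, arrows and polygons. Assign each cell to a vertex as follows. A vertex is assigned to itself, and an arrow not in $N$ to its target. An arrow in $N$ and its two adjacent polygons are assigned to its source. Let $\iota(x)$ be the sum of $(-1)^{\dim}$ over the cells assigned to $x$.

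Let $o$ be the source of $L$. For each vertex $x$ of the disc, fix a walk $p_x$ from $o$ to $x$ in the disc. We claim that
\begin{equation}\label{eq:index}
\omega_N(D)=\sum_x\iota(x)\,(N-D)(p_x).
\end{equation}
This suffices: the right-hand side is affine in $D$, and the constant $1$ is the sum of $D$ over the edges at a node.

Each component $K$ of $D\sd N$ in the disc is a circle, or an arc whose two end edges lie in $D$ and cross $L$. Let $\Omega_K$ be the side of $K$ not containing $o$. Then $(N-D)(p_x)$ is the sum of $\pm1$ over those $K$ with $x\in\Omega_K$, the sign being positive if the arrows entering $\Omega_K$ lie in $N$. So it is enough to show that $\sum_{x\in\Omega_K}\iota(x)$ is $1$ for a circle and $0$ for an arc.

The cells crossed by $K$ have alternating count $-\chi(K)$. They are all assigned to the side which the $D$-arrows of $K$ enter. The other cells are assigned to the side in which they lie. Those in $\Omega_K$ have alternating count $1$, because the closure of $\Omega_K$ is a disc. This settles the case of a circle.

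For an arc, the first and last nodes inside $L$ have different colors, so the arc joins the two sides of $L$. Its end arrows therefore point into $\Omega_K$. The crossed cells are thus assigned to $\Omega_K$, and the sum is $1-1=0$.
\end{proof}

The next lemma allows us to work on covers in which the lens is embedded.

\begin{lemma}\label{lm:descent}
Let $\nu_\tau$ be a continuous path of positive weights on $G$, and let $\Lambda'\subset\Lambda$ be subgroups of finite index in $\Pi$ with $[\Lambda:\Lambda']=2$. If $Z(G_{\Lambda'},\nu_\tau)$ is independent of $\tau$, then so is $Z(G_\Lambda,\nu_\tau)$.
\end{lemma}

\begin{proof}
We recall two facts from \cite{CR}. A graph on a closed oriented surface with disc faces and an even number of nodes has a Kasteleyn orientation, that is, one with an odd number of clockwise edges around each face. Moreover, the sign with which a perfect matching occurs in the associated Pfaffian depends only on its homology class.

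Choose such an orientation on $G_\Lambda$. Let $K_\tau(\xi)$ be the signed weighted adjacency matrix between black and white nodes, twisted by a character $\xi$ of $H_1(\Sigma_\Lambda;\bZ)$. Up to a fixed monomial, $\Delta_\tau=\det K_\tau$ is obtained from $Z(G_\Lambda,\nu_\tau)$ by multiplying the coefficients by fixed signs. The same holds on $G_{\Lambda'}$ for the lifted orientation.

Let $\epsilon$ be the sign character of the double cover. On even and odd functions, the matrix of $G_{\Lambda'}$ twisted by the pull-back of $\xi$ splits as $K_\tau(\xi)\oplus K_\tau(\epsilon\xi)$. Hence the non-zero Laurent polynomial $\Delta_\tau(\xi)\Delta_\tau(\epsilon\xi)$ is independent of $\tau$. The support of $\Delta_\tau$ is fixed, so by unique factorization $\Delta_\tau$ takes finitely many values up to scalars. By continuity, $\Delta_\tau=c_\tau\Delta_0$ with $c_\tau>0$. Finally $c_\tau^2=1$, so $c_\tau=1$.
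\end{proof}

For each periodic matching $S$, we fix a finite cover on which it is defined, and write $\nu(S)$ for its weight there.

\begin{proposition}\label{pr:flow}
Assume $G\ne G'$, and let $S_0$ be as in Lemma \ref{lm:lens}. Through any positive weight there is a smooth path $\nu_\tau$ of positive weights such that:
\begin{enumerate}[(i)]
\item $Z(G_\Lambda,\nu_\tau)$ is constant for every finite cover;
\item $\nu_\tau(S)$ is non-decreasing for every periodic matching $S$ without blocking circles, and $\nu_\tau(S_0)$ is strictly increasing.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the lens of Lemma \ref{lm:lens}, and take a local solution of
$$
\frac{d}{d\tau}\log\nu(e)=\sum_{N\in\mathcal N}\nu(N)\sum_{\tilde e}\omega_N(\tilde e),
$$
where $\tilde e$ runs over the lifts of $e$. For a perfect matching $D$ of $G_\Lambda$, Lemma \ref{lm:linear} gives
\begin{equation}\label{eq:derivative}
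\frac{d}{d\tau}\nu(D)=\sum_{\Lambda\delta\in\Lambda\backslash\Pi}\ \sum_{N\in\mathcal N}\nu(D)\,\nu(N)\,\omega_N(\delta^{-1}\widetilde D).
\end{equation}
If $\widetilde D$ has no blocking circle, then every term is non-negative. If $N$ is the restriction of $D_1\sd\ell$ to the inside of $L$, then $\ell$ is a component of $S_0\sd N$, so $\omega_N(S_0)>0$. This proves (ii).

For (i), let $\widehat L$ be the union of the disc bounded by $L$ and the edges meeting it. Suppose first that every translate of $\widehat L$ embeds in $\Sigma_\Lambda$. Fix $\delta$, and exchange the edges of $D$ and of the image of $\delta N$ along all circles of their symmetric difference. This is an involution on the pairs $(D,N)$. It preserves $\nu(D)\nu(N)$, and it preserves $h(D)$ because the circles are contractible. It reverses the sign of $\omega_N(\delta^{-1}\widetilde D)$. So the sum of \eqref{eq:derivative} over all $D$ with a given height change vanishes.

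For general $\Lambda$, the non-trivial elements of $\Lambda$ which fail to move some translate of $\widehat L$ off itself form finitely many conjugacy classes in $\Lambda$. By Theorem \ref{th:paris}, they are avoided by a normal subgroup $\Lambda'\subset\Lambda$ whose index is a power of $2$. Then (i) holds for $\Lambda'$. Since $\Sigma_{\Lambda'}\to\Sigma_\Lambda$ is a tower of double covers, Lemma \ref{lm:descent} gives (i) for $\Lambda$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal W$ be the closed set of non-negative weights on $G$ having the same characteristic polynomial as $\nu$ on every finite cover. Among the elements of $\mathcal W$ which are positive on $H$, choose one whose support $K$ is minimal. Every edge of $K$ lies in a perfect matching of $K$. Indeed, an edge which does not is outside $H$ by Theorem \ref{th:canonical}, and its weight can be set to zero by \eqref{eq:konig}.

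So the component $G_1$ of $K$ containing $G'$ is a non-degenerate dimer model, and the other components lie in discs. By Remark \ref{rm:small}, it suffices to show that $G_1=G'$.

Suppose not. Then $H\cap G_1$ is a proper spanning subgraph of $G_1$ with the same polytope on every finite cover. By the last assertion of Theorem \ref{th:canonical}, applied to $G_1$, some edge of $G_1$ is not persistent in $G_1$. Hence Proposition \ref{pr:flow} applies to $G_1$. Extend its matching $S_0$ to a periodic matching of $\widetilde K$ by isolated edges of $\Ht$.

The proof of Theorem \ref{th:canonical} gives periodic source-free matchings $S_1,\dots,S_m$ of $\Gt$ whose images have union $H$. They restrict to perfect matchings of $\Gt_1$ without blocking circles. On the set $\mathcal W_K$ of elements of $\mathcal W$ supported in $K$, consider
$$
\Psi(\eta)=\eta(S_0)\,\eta(S_1)\cdots\eta(S_m).
$$

We claim that $\Psi$ attains a maximum. Let $\eta\in\mathcal W_K$, and let $r$ be the number of black nodes of $G$. By Egerv\'ary's theorem, there are real numbers $y_n$ indexed by the nodes such that $\eta(e)\le\exp(y_b+y_w)$ for each edge $e$ with ends $b$ and $w$, and $\exp(\sum_ny_n)=\max_D\eta(D)$. Multiply each $\eta(e)$ by
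$$
\exp\Bigl(\frac1r\sum_ny_n-y_b-y_w\Bigr).
$$
This changes the weight of no perfect matching on any finite cover. The new edge weights are at most $(\sum_D\nu(D))^{1/r}$. So $\Psi$ takes all its values on a compact subset of $\mathcal W_K$, and the claim follows.

The maximum is positive, so a maximizer is positive on $H$. Its support is then $K$, by minimality. Deform its restriction to $G_1$ as in Proposition \ref{pr:flow}, keeping the other weights fixed. This stays in $\mathcal W_K$ and strictly increases $\Psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:iff}]
Condition (ii) implies (i) by Lemma \ref{lm:interior}, since covers of a non-degenerate dimer model are non-degenerate. Conversely, assume (i), and let $K$ be the union of the perfect matchings of $G$. By \eqref{eq:konig}, $K$ and $G$ have the same characteristic polynomial on every finite cover. The component of $K$ given by Lemma \ref{lm:filling} is a non-degenerate dimer model. Now apply Remark \ref{rm:small} and Theorems \ref{th:canonical} and \ref{th:main}.
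\end{proof}

\begin{example}\label{ex:neck}
Take two copies of the dimer model on the torus with two nodes and three edges, and form the connected sum along their faces. Join the two black nodes across the neck through a new white node $n$. Attach a new black node to $n$ by two edges bounding a disc. The result is a dimer model $G$ of genus two. Its characteristic polytope is a product of two triangles, and so has an interior point.

A dimer model contained in $G$ is connected and carries all of $H_1(\Sigma;\bZ)$, so it contains the six old edges and the path across the neck. If it has a perfect matching, then it contains the new black node, and hence both edges at that node. So it is $G$ itself. But $G$ is not cancellative, since the last two edges form a contractible closed zigzag path.
\end{example}

\begin{proof}[Proof of Corollary \ref{cr:criterion}]
If all edges are persistent, then $G=G'$ is cancellative. Conversely, suppose that $G$ is cancellative and $G\ne G'$, and take $L$, $D_1$ and $\ell$ as in Lemma \ref{lm:lens}. By Theorem \ref{th:BS}, the two sides of $L$ are connected by a sequence of substitutions $p_+(a)\leftrightarrow p_-(a)$. All intermediate paths are allowed by $D_1$ and end outside $\ell$, so they avoid $\ell$.

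A node of $\ell$ meets two edges of $\ell$, so no such substitution takes place at an edge $a$ with an end on $\ell$. Since a substitution moves the path only across the two ends of $a$, the lens has winding number zero around the nodes of $\ell$. This contradicts the fact that $\ell$ is inside $L$.
\end{proof}

\end{document}
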